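\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,latexsym,amsmath}
\usepackage{amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Inclusion matrices and cross-intersecting families]{Ranks of inclusion matrices and the Ahlswede--Cai--Zhang conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cA$ and $\cB$ be families of subsets of $[n]$ such that $|A\cap B|=\ell$ for all $A\in\cA$ and $B\in\cB$. In 1989, Ahlswede, Cai and Zhang conjectured that $|\cA||\cB|\le\binom{2\ell}{\ell}2^{n-2\ell}$. This was known for $\ell\le 2$ and for sufficiently large $\ell$. We prove the conjecture for all $\ell$ and $n$, and we determine the extremal pairs for every $\ell\ge1$. The proof studies how the ranks of the inclusion matrices of $\cA$ and $\cB$ change when rows are deleted. We also prove that if $|A\cap B|$ takes at most $s$ values, or lies in at most $s<p$ residue classes modulo a prime $p$, then $|\cA||\cB|\le 2^n\sum_{i<s}\binom ni$. This extends a theorem of Keevash and Sudakov from large $n$ to all $n$.
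\end{abstract}

\maketitle

\section{Introduction}

Let $[n]=\{1,2,\ldots,n\}$, and let $L$ be a set of nonnegative integers. A pair $(\cA,\cB)$ of nonempty families of subsets of $[n]$ is {\it $L$-cross-intersecting} if $|A\cap B|\in L$ for all $A\in\cA$ and $B\in\cB$. We denote by $P_L(n)$ the maximum of $|\cA||\cB|$ over all such pairs. When $L=\{\ell\}$, we speak of $\ell$-cross-intersecting pairs and write $P_\ell(n)$.

The function $P_L(n)$ arises in the study of forbidden intersections \cite{FR} and in communication complexity \cite{ACZ,Sgall}. Frankl and R\"odl \cite{FR} showed that $P_0(n)\le 2^n$, and that $P_\ell(n)\le 2^{n-1}$ for $\ell\ge1$. The largest known examples have the following form.

\begin{definition}
Partition $[n]$ into two sets $X$ and $Y$, which may be empty, and $\kappa\ge \ell$ {\it blocks}, each of size one or two. Let $\cA$ consist of all unions of $\ell$ blocks and a subset of $X$. Let $\cB$ consist of all sets that are disjoint from $X$ and contain exactly one element of each block. We call $(\cA,\cB)$ a {\it block pair} with $\kappa$ blocks.
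\end{definition}

A block pair is $\ell$-cross-intersecting, and $|\cA||\cB|=\binom{\kappa}{\ell}2^{n-\kappa}$. This number is largest exactly when $\kappa\in\{2\ell-1,2\ell\}$. Ahlswede, Cai and Zhang \cite{ACZ} gave the example with $2\ell$ blocks of size one, and conjectured that
\begin{equation}\label{acz}
P_\ell(n)=\binom{2\ell}{\ell}2^{n-2\ell}\qquad\mbox{for all } n\ge 2\ell .
\end{equation}
The cases $\ell=0,1$ follow from the bounds of Frankl and R\"odl, and the case $\ell=2$ was settled by Keevash and Sudakov \cite{KS}. Alon and Lubetzky then proved the conjecture for large $\ell$.

\begin{theorem}\label{AL}
{\em (Alon and Lubetzky \cite{AL})} There is an $\ell_0$ such that (\ref{acz}) holds for all $\ell\ge\ell_0$. For these $\ell$, the extremal pairs are, up to interchanging the two families, the block pairs with $2\ell-1$ or $2\ell$ blocks.
\end{theorem}

The proof of Theorem \ref{AL} is asymptotic in $\ell$, and to our knowledge the cases $3\le\ell<\ell_0$ have remained open. Our first main result settles the conjecture in full.

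\begin{theorem}\label{main1}
Let $\ell\ge1$, and let $(\cA,\cB)$ be an $\ell$-cross-intersecting pair on $[n]$. Then
\[
|\cA||\cB|\le\binom{2\ell}{\ell}2^{n-2\ell}.
\]
Equality holds if and only if $(\cA,\cB)$ or $(\cB,\cA)$ is a block pair with $2\ell-1$ or $2\ell$ blocks.
\end{theorem}

We also show that $P_\ell(n)=\binom n\ell$ for $\ell\le n\le 2\ell$ (Corollary \ref{small}). Thus $P_\ell(n)$ is determined for all values of the parameters.

Our second main result concerns several intersection sizes. For $|L|=s$, Sgall \cite{Sgall} found that the largest possible order of magnitude of $P_L(n)$ is $n^{s-1}2^n$, and he determined $P_L(n)$ for $L=\{0,1,\ldots,s-1\}$. This choice of $L$ is known to be the best one when $n$ is large.

\begin{theorem}\label{KSthm}
{\em (Keevash and Sudakov \cite{KS})} If $|L|=s$ and $n$ is sufficiently large in terms of $s$, then $P_L(n)\le 2^n\sum_{i=0}^{s-1}\binom ni$.
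\end{theorem}

We remove the assumption on $n$, and allow the intersection sizes to be read modulo a prime.

\begin{theorem}\label{main2}
Let $K$ be $\mathbb{Q}$ or $\mathbb{F}_p$, and let $L$ be a proper subset of the image of $\mathbb{Z}$ in $K$ with $|L|=s\ge1$. Let $\cA$ and $\cB$ be families of subsets of $[n]$ such that $|A\cap B|$, viewed in $K$, lies in $L$ for all $A\in\cA$ and $B\in\cB$. Then
\[
|\cA||\cB|\le 2^n\sum_{i=0}^{s-1}\binom ni .
\]
If $2\le s\le n$, then equality holds if and only if $L=\{0,1,\ldots,s-1\}$, one family consists of all subsets of $[n]$, and the other consists of all subsets of size less than $s$.
\end{theorem}

Our approach to Theorem \ref{main2} is suggested by the work of Plaza and Xiang \cite{PX} on the resilience of ranks of inclusion matrices, a notion that goes back to Keevash \cite{Keevash}. They ask how many rows can be deleted from an inclusion matrix before its rank drops, and they answer this by comparing leading terms in two orthogonal spaces. A similar question appears in the proof of Theorem \ref{main1}, and we use the comparison of leading terms for Theorem \ref{main2}.

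For Theorem \ref{main1}, we prove a stronger inequality in which the ranks of the inclusion matrices of $\cA$ and $\cB$ appear. In a minimal counterexample these ranks are resilient: to make a nonconstant column constant, one must delete almost half of the rows, and a similar statement holds for two columns. This makes the distinct nonconstant columns almost uncorrelated. Hence every linear relation among them is long, and a long relation forces the family to be small. Splitting a family along a coordinate goes back to Frankl and R\"odl \cite{FR}. Real linear algebra and the Littlewood--Offord lemma were already central in \cite{AL}. The new ingredients are the rank inequality (Theorem \ref{rankform}) and the correlation estimate (Lemma \ref{long}).

\section{Cross-Intersecting Pairs: One Intersection Size}

\subsection{Deleting Rows of Inclusion Matrices}

Let $\cF$ be a nonempty family of subsets of $[n]$. For $S\subseteq[n]$, let $\langle S\rangle$ be the function on $\cF$ whose value at $F$ is $1$ if $S\subseteq F$ and $0$ otherwise. The inclusion matrix $W^{\cF}_{\le s}$ has rows indexed by $\cF$, and its columns are the functions $\langle S\rangle$ with $|S|\le s$. In this section we need only $W^{\cF}_{\le1}$, over $\R$. Its columns are the constant function $1$ and the functions $x_i=\langle\{i\}\rangle$. We put
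\[
\dim\cF=\rank_{\R}\big(W^{\cF}_{\le1}\big)-1 .
\]
This is the dimension of the affine hull of the characteristic vectors $\mathbf{1}_F$, $F\in\cF$.

A set $I\subseteq[n]$ is {\it independent} for $\cF$ if $1$ and the columns $x_i$, $i\in I$, are linearly independent. Every maximal independent set has size $\dim \cF$. A {\it circuit} is a minimal dependent set. So $\{i\}$ is a circuit when $x_i$ is constant, and two nonconstant columns form a circuit when $x_i=x_j$ or $x_i=1-x_j$. For $U\subseteq I$ we write
\[
\cF(I,U)=\{F\in\cF: F\cap I=U\}.
\]

Define $\gamma(m)=\binom{2m}{m}2^{1-2m}$ for $m\ge1$, and $\gamma(m)=1$ for $m\le0$. Then $\gamma(1)=1$, and
\begin{equation}\label{gamma}
\frac{\gamma(m-1)}{\gamma(m)}=\frac{2m}{2m-1}\quad(m\ge2),\qquad
\binom{k}{\lfloor k/2\rfloor}2^{1-k}=\gamma(\lceil k/2\rceil)\quad(k\ge1).
\end{equation}
In particular, $\gamma$ is nonincreasing. For each fixed integer $c$, the function $\sigma\mapsto2^{\sigma}\gamma(\sigma+c)$ is strictly increasing on the integers.

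The following facts are standard. Part (c) is Erd\H{o}s's argument for the Littlewood--Offord lemma \cite{Erdos}.

\begin{lemma}\label{basic}
Let $\dim\cF=v$.
\begin{enumerate}
\item[(a)] We have $|\cF|\le2^v$. If equality holds and $J$ is a maximal independent set, then every $x_i$ is constant or equals $x_j$ or $1-x_j$ for some $j\in J$.
\item[(b)] If $I$ is independent and $\cF(I,U)\ne\emptyset$, then $\dim\cF(I,U)\le v-|I|$.
\item[(c)] If $\cF$ has a circuit $C$ of size $k$, then $|\cF|\le2^v\gamma(\lceil k/2\rceil)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be a maximal independent set. Every column is a linear combination of $1$ and the $x_j$ with $j\in J$. Hence a member of $\cF$ is determined by its trace on $J$, and $|\cF|\le 2^v$. If equality holds, then all traces on $J$ occur. An affine function with values in $\{0,1\}$ on a full cube depends on at most one variable, so (a) follows. For (b), choose $J\supseteq I$, and note that the columns indexed by $I$ are constant on $\cF(I,U)$.

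For (c), there are nonzero numbers $\lambda_i$ such that $\sum_{i\in C}\lambda_ix_i$ is constant. Let $C^-=\{i\in C:\lambda_i<0\}$. The sum of the positive numbers $|\lambda_i|$ over $(F\cap C)\triangle C^-$ does not depend on $F\in\cF$. So these sets form an antichain in $2^C$, and by Sperner's theorem \cite{Sperner} there are at most $\binom{k}{\lfloor k/2\rfloor}$ traces on $C$. Since $C$ contains an independent set of size $k-1$, parts (a) and (b) show that each trace belongs to at most $2^{v-k+1}$ members of $\cF$. Now apply (\ref{gamma}).
\end{proof}

We can now state the inequality that will be proved by induction.

\begin{theorem}\label{rankform}
Let $\ell\ge0$, and let $(\cA,\cB)$ be an $\ell$-cross-intersecting pair on $[n]$. Put $\sigma=\dim\cA+\dim\cB$ and $m=\ell+\sigma+1-n$. Then
\begin{equation}\label{rankineq}
|\cA||\cB|\le2^{\sigma}\gamma(m).
\end{equation}
\end{theorem}

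The next lemma describes the effect of deleting rows of $W^{\cA}_{\le1}$.

\begin{lemma}\label{delete}
Let $\cA,\cB,\sigma,m$ be as in Theorem \ref{rankform}. Let $I\neq\emptyset$ be independent for $\cA$, and let $U\subseteq I$ with $\cA(I,U)\ne\emptyset$. Removing $I\setminus U$ from the ground set turns $(\cA(I,U),\cB)$ into an $\ell$-cross-intersecting pair $(\cA',\cB')$ on $n-|I|+|U|$ points, with
\[
|\cA'|=|\cA(I,U)|<|\cA|,\qquad|\cB'|=|\cB|,\qquad\dim\cA'+\dim\cB'\le\sigma-|I| .
\]
If Theorem \ref{rankform} holds for $(\cA',\cB')$, then
\begin{equation}\label{piece}
|\cA(I,U)||\cB|\le2^{\sigma-|I|}\gamma(m-|U|).
\end{equation}
\end{lemma}

\begin{proof}
The members of $\cA(I,U)$ are disjoint from $I\setminus U$. So they stay distinct, and the intersection sizes do not change. Also $\cA(I,U)\neq\cA$, since the columns indexed by $I$ are not constant on $\cA$.

Suppose that $B,B'\in\cB$ agree outside $I$. On $\cA$ we have $\sum_{i\in B}x_i-\sum_{i\in B'}x_i=\ell-\ell=0$, and this relation involves only columns indexed by $I$. As $I$ is independent, $B=B'$. Hence $|\cB'|=|\cB|$.

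Removing columns does not increase a rank, so Lemma \ref{basic}(b) gives $\sigma':=\dim\cA'+\dim\cB'\le\sigma-|I|$. The bound (\ref{rankineq}) for $(\cA',\cB')$ is $2^{\sigma'}\gamma(\ell+\sigma'+1-n+|I|-|U|)$. It increases with $\sigma'$, and for $\sigma'=\sigma-|I|$ it is the right hand side of (\ref{piece}).
\end{proof}

\begin{definition}
Let $m\ge2$. A family $\cF$ is {\it $m$-resilient} if
\begin{equation}\label{res}
\frac{|\cF(I,U)|}{|\cF|}\le2^{-|I|}\,\frac{\gamma(m-|U|)}{\gamma(m)}
\end{equation}
for every independent set $I$ of size one or two and every $U\subseteq I$.
\end{definition}

\begin{lemma}\label{long}
If $\cF$ is $m$-resilient, then every circuit of $\cF$ has size at most $2$ or at least $2m-1$.
\end{lemma}

\begin{proof}
Put $N=2m-1$, and suppose that $C$ is a circuit with $3\le|C|\le N-1$. Then $m\ge3$, and all subsets of $C$ of size one or two are independent. By (\ref{gamma}),
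\[
\frac{\gamma(m-1)}{\gamma(m)}=\frac{N+1}{N},\qquad\frac{\gamma(m-2)}{\gamma(m)}=\frac{N^2-1}{N(N-2)} .
\]
Give $\cF$ the uniform distribution, and let $\xi_i=2x_i-1$ for $i\in C$. Applying (\ref{res}) with $I=\{i\}$, we get $\Pr[x_i=0]\le\frac12$ and $\Pr[x_i=1]\le\frac{N+1}{2N}$. Therefore
\begin{equation}\label{mean}
0\le\E\xi_i\le\frac1N,\qquad\Cov(\xi_i,\xi_i)\ge1-\frac1{N^2}.
\end{equation}

Now fix distinct $i,j\in C$, and let $p_{ab}=\Pr[x_i=a,\,x_j=b]$. Applying (\ref{res}) with $I=\{i,j\}$, we get
\[
p_{00}\le\frac14,\qquad p_{01},\,p_{10}\le\frac{N+1}{4N},\qquad p_{11}\le\frac{N^2-1}{4N(N-2)} .
\]
Since $\E\xi_i\xi_j=1-2(p_{01}+p_{10})=2(p_{00}+p_{11})-1$, it follows that
\[
-\frac1N\le\E\xi_i\xi_j\le\frac{2N-1}{2N(N-2)} .
\]
Combining this with (\ref{mean}), we obtain
\[
-\frac{N+1}{N^2}\le\Cov(\xi_i,\xi_j)\le\frac{2N-1}{2N(N-2)} .
\]
The upper bound is the larger of the two in absolute value, because $2(N+1)(N-2)\le N(2N-1)$. As $|C|-1\le N-2$, for every $i\in C$ we have
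\[
\sum_{j\in C\setminus\{i\}}|\Cov(\xi_i,\xi_j)|\le1-\frac1{2N}<1-\frac1{N^2}\le\Cov(\xi_i,\xi_i).
\]
So the covariance matrix of $(\xi_i)_{i\in C}$ is strictly diagonally dominant, and hence nonsingular. But $C$ is dependent, so a nontrivial linear combination of these $\xi_i$ is constant. This is a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{rankform}]
Suppose that the theorem fails. Among all counterexamples, on all ground sets, choose one with $|\cA|+|\cB|$ minimal. Then $|\cA||\cB|>2^\sigma\gamma(m)$, and Lemma \ref{basic}(a) shows that $m\ge2$. If $\sigma=0$, then $m=\ell+1-n\le1$. So $\sigma>0$, and by symmetry we may assume that $\dim\cA>0$. Below, columns and circuits refer to $\cA$.

By minimality, (\ref{piece}) holds for all nonempty independent sets $I$ and all $U\subseteq I$. Dividing it by $|\cA||\cB|$, we see that $\cA$ is $m$-resilient, with strict inequality in (\ref{res}). In particular, every nonconstant column takes the value $1$ on more than half of $\cA$. Consequently,
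\begin{equation}\label{nocomp}
x_j\ne1-x_{j'}\quad\mbox{for all nonconstant columns } x_j,\ x_{j'} .
\end{equation}

Fix a nonconstant column $x_i$. We claim that some $B\in\cB$ contains $i$. Suppose not. Then removing $i$ from the ground set turns each of the pairs $(\cA(\{i\},\emptyset),\cB)$ and $(\cA(\{i\},\{i\}),\cB)$ into an $\ell$-cross-intersecting pair on $n-1$ points. The sizes of the families do not change, and the sum of the dimensions is at most $\sigma-1$. By minimality, each of the two products is at most $2^{\sigma-1}\gamma(m)$. Adding them gives (\ref{rankineq}), a contradiction.

Take $B\in\cB$ with $i\in B$. Then $\sum_{j\in B}x_j=\ell$ on $\cA$. Choose $R\subseteq B$ containing exactly one index for each distinct nonconstant column indexed by $B$. Then $R\ne\emptyset$, and a linear combination of the columns $x_j$, $j\in R$, with positive coefficients is constant. So $R$ contains a circuit $C$. The columns indexed by $R$ are nonconstant and distinct, so (\ref{nocomp}) gives $|C|\ge3$. By Lemma \ref{long}, $|C|\ge2m-1$. Lemma \ref{basic}(a) and (c) now give
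\[
|\cA||\cB|\le2^{\dim\cA}\gamma(m)\cdot2^{\dim\cB}=2^\sigma\gamma(m),
\]
which is again a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

Let $\ell\ge1$, let $(\cA,\cB)$ be $\ell$-cross-intersecting, and put $v=\dim\cA$ and $w=\dim\cB$. Consider the space of relations
\[
\Lambda=\Big\{\lambda\in\R^n:\ \sum_i\lambda_ix_i\mbox{ is constant on }\cA\Big\},
\]
which has dimension $n-v$. It contains $\mathbf{1}_B$ for every $B\in\cB$. These vectors lie in an affine hyperplane that misses the origin, since $\ell\ne0$. So they span a space of dimension $w+1$, and therefore
\begin{equation}\label{sigma}
\sigma=v+w\le n-1 .
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{main1}]
The bound (\ref{rankineq}) is strictly increasing in $\sigma$. Hence (\ref{sigma}) gives
\[
|\cA||\cB|\le2^{n-1}\gamma(\ell)=\binom{2\ell}{\ell}2^{n-2\ell}.
\]
Block pairs with $2\ell-1$ or $2\ell$ blocks attain this bound.

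Conversely, assume that equality holds. Then $\sigma=n-1$ and $m=\ell$, and $\Lambda$ is spanned by the vectors $\mathbf{1}_B$. Moreover, no set can be added to either family. In particular, each family contains every set whose characteristic vector lies in its affine hull.

We will use the following consequence of Lemma \ref{basic}(a). If $|\cB|=2^w$, then $[n]$ has a partition into sets $X,Z,P_1,Q_1,\ldots,P_w,Q_w$, with all $P_j$ nonempty, such that
\begin{equation}\label{cube}
\cB=\{Z\cup T_1\cup\cdots\cup T_w:\ T_j\in\{P_j,Q_j\}\mbox{ for all }j\}.
\end{equation}
In this situation every $A\in\cA$ satisfies
\begin{equation}\label{Acond}
|A\cap P_j|=|A\cap Q_j|\ \mbox{ for all }j,\qquad|A\cap Z|+\sum_j|A\cap P_j|=\ell .
\end{equation}

\vspace{0.1in}
\noindent{\bf Case 1: $\ell=1$.} Here $|\cA||\cB|=2^\sigma$, so $|\cB|=2^w$ and (\ref{cube}) holds. Call each element of $Z$ a component, with $c=e=1$. Call each pair $(P_j,Q_j)$ with $|P_j|+|Q_j|\ge2$ a component, with $c=|P_j||Q_j|$ and $e=|P_j|+|Q_j|-1$. By (\ref{Acond}) and maximality, $|\cA|=2^{|X|}\sum c$, where the sum is over all components. Since $n=|X|+w+\sum e$, the equality $|\cA||\cB|=2^{n-1}$ says that $\sum c=2^{\sum e-1}$. On the other hand,
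\[
\sum c\le\sum2^{e-1}\le2^{\sum e-1}.
\]
Equality in the first step requires $|P_j|,|Q_j|\in\{1,2\}$ for all components $(P_j,Q_j)$. Equality in the second requires either a single component or two components with $e=1$. If all components have $e=1$, then $(\cA,\cB)$ is a block pair with one or two blocks. Otherwise there is a single component $(P_j,Q_j)$, and $(\cB,\cA)$ is a block pair with blocks $P_j$ and $Q_j$.

\vspace{0.1in}
\noindent{\bf Case 2: $\ell\ge2$.} Now $|\cA||\cB|<2^\sigma$, so we may assume that $|\cA|<2^v$. If all circuits of $\cA$ had size at most two, then every column would be constant or equal to $x_j$ or $1-x_j$ with $j$ in a fixed maximal independent set. The affine hull of $\cA$ would then contain $2^v$ characteristic vectors, contrary to maximality. So $\cA$ has a circuit $C$ of size $k\ge3$.

By (\ref{piece}), $\cA$ is $\ell$-resilient. Hence $k\ge2\ell-1$ by Lemma \ref{long}, and $|\cA|\le2^v\gamma(\ell)$ by Lemma \ref{basic}(c). It follows that $|\cB|=2^w$, so that (\ref{cube}) holds, and that equality holds throughout the proof of Lemma \ref{basic}(c).

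Choose $J\subseteq[n]\setminus C$ of size $v-k+1$ which, together with $k-1$ elements of $C$, forms a maximal independent set. Then every trace of $\cA$ on $C$ occurs together with every subset of $J$. Put $y_j=1-x_j$ for $j\in C^-$, and $y_j=x_j$ for $j\in C\setminus C^-$. By the case of equality in Sperner's theorem, $(y_j)_{j\in C}$ runs over all $(0,1)$-vectors of weight $h$, for some $h\in\{\lfloor k/2\rfloor,\lceil k/2\rceil\}$.

\vspace{0.1in}
\noindent{\bf Claim (i).} Every column $x_i$ of $\cA$ is constant, or equals $x_j$ or $1-x_j$ for some $j\in C\cup J$.

Write $x_i=g+\sum_{j\in J}c_jx_j$, where $g=c_0+\sum_{j\in C}c_jy_j$. Suppose first that $c_j\ne0$ for some $j\in J$. For each fixed trace on $C$, the column $x_i$ is a nonconstant affine function with values in $\{0,1\}$ on the full cube $2^J$. So it equals $x_j$ if $c_j>0$, and $1-x_j$ if $c_j<0$.

Now suppose that $x_i=g$. Exchanging a zero and a one in $(y_j)$ shows that any two of the coefficients $c_j$, $j\in C$, differ by at most one, and by an integer. Since $\sum_{j\in C}y_j$ is constant, we may assume that they all lie in $\{0,1\}$. If both values occurred at least twice, then we would have $k\ge4$ and $2\le h\le k-2$, and two simultaneous exchanges would change $g$ by $2$. So one of the values occurs at most once, and $g$ is constant or equals $y_j$ or $1-y_j$ for some $j$. This proves Claim (i).

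\vspace{0.1in}
\noindent{\bf Claim (ii).} We have $|P_j|=1$ and $|Q_j|\le1$ for all $j$.

There are $n-v-1=w$ indices $i\notin C\cup J$. For each of them, Claim (i) gives a vector in $\Lambda$ of the form $e_i$, $e_i-e_j$ or $e_i+e_j$, where $j\in C\cup J$ and $e_1,\ldots,e_n$ is the standard basis of $\R^n$. These $w$ vectors are linearly independent. Let $\lambda$ be one of them. The constant value of $\sum_t\lambda_tx_t$ is $0$ or $1$, and it is $1$ when $\lambda=e_i+e_j$.

Write $\lambda=\sum_{B\in\cB}t_B\mathbf{1}_B$, and let $\tau=\sum t_B$. Then this constant value is $\ell\tau$. By (\ref{cube}), $\lambda$ equals $\tau$ on $Z$, some number $a_j$ on $P_j$, and $\tau-a_j$ on $Q_j$. Since $\emptyset\notin\cB$, either $Z$ or some $Q_j$ is nonempty. As $\lambda$ has integer entries, $\tau$ is an integer. But $\ell\ge2$ and $\ell\tau\in\{0,1\}$, so $\tau=0$.

Thus our $w$ vectors have the form $e_i$ or $e_i-e_j$, and they lie in the span of the $w$ vectors $\mathbf{1}_{P_j}-\mathbf{1}_{Q_j}$. So they form a basis of this span. For each $j$, one of them therefore restricts to a nonzero multiple of $\mathbf{1}_{P_j}-\mathbf{1}_{Q_j}$ on $P_j\cup Q_j$. None of them has two equal nonzero entries, and Claim (ii) follows.

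\vspace{0.1in}
Let $Y$ be the union of the sets $P_j$ with $Q_j=\emptyset$. Take as blocks the singletons in $Z$ and the sets $P_j\cup Q_j$ with $Q_j\neq\emptyset$. By (\ref{cube}), (\ref{Acond}) and maximality, $(\cA,\cB)$ is a block pair. If it has $\kappa$ blocks, then $\binom\kappa\ell2^{-\kappa}=\binom{2\ell}{\ell}2^{-2\ell}$, so $\kappa\in\{2\ell-1,2\ell\}$.
\end{proof}

Theorem \ref{main1} determines $P_\ell(n)$ for $n\ge2\ell-1$. The remaining values also follow from Theorem \ref{rankform}.

\begin{corollary}\label{small}
If $1\le\ell\le n\le2\ell$, then $P_\ell(n)=\binom n\ell$.
\end{corollary}

\begin{proof}
The pair $\cA=\binom{[n]}{\ell}$, $\cB=\{[n]\}$ gives the lower bound. For integers $\sigma,r\ge0$, define
\[
H(\sigma,r)=\begin{cases}2^\sigma\gamma(\sigma+1-r)&\mbox{if }\sigma+1\le2r,\\[2pt] \binom{\sigma+1}{r}&\mbox{if }\sigma+1\ge2r.\end{cases}
\]
The two formulas agree when $\sigma+1=2r$, and $H$ is nondecreasing in $\sigma$. We show by induction on $|\cA|+|\cB|$ that every $\ell$-cross-intersecting pair on $n$ points satisfies $|\cA||\cB|\le H(\sigma,r)$, where $r=n-\ell$.

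If $\sigma+1\le2r$, this is Theorem \ref{rankform}, and if $\sigma=0$ it is trivial. Otherwise we may assume that $\cA$ has a nonconstant column $x_i$, so that $r\ge1$ and $\sigma\ge 2r$. Apply Lemma \ref{delete} with $I=\{i\}$, first with $U=\{i\}$ and then with $U=\emptyset$. By induction,
\[
|\cA||\cB|\le H(\sigma-1,r)+H(\sigma-1,r-1)=\binom\sigma r+\binom{\sigma}{r-1}=H(\sigma,r).
\]
Finally, if $n\le2\ell$ then $n\ge2r$, and (\ref{sigma}) gives $|\cA||\cB|\le H(n-1,r)=\binom n\ell$.
\end{proof}

\section{Cross-Intersecting Pairs: Several Intersection Sizes}

Throughout this section, $K$ is $\mathbb{Q}$ or $\mathbb{F}_p$, and the columns $\langle S\rangle$ take their values in $K$.

\subsection{Standard Sets}

We use two total orders $\prec_+$ and $\prec_-$ on the subsets of $[n]$. In both of them, smaller sets come first. Sets $S$ of the same size are listed by increasing value of $\sum_{i\in S}2^i$ in $\prec_+$, and by decreasing value in $\prec_-$. Thus the two orders are opposite on each level.

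\begin{definition}
Let $\prec$ be one of these orders. A set $S$ is {\it standard} for $\cF$ if the column $\langle S\rangle$ of $W^{\cF}_{\le n}$ is not a linear combination of the columns $\langle T\rangle$ with $T\prec S$. We denote the families of standard sets for $\prec_+$ and $\prec_-$ by $\Delta_+(\cF)$ and $\Delta_-(\cF)$.
\end{definition}

These sets index the standard monomials of the ideal of $\cF$, and the next lemma is well known (see, for example, \cite{ARS}). We include its proof. For $\alpha\in K^{\cF}$, put $\widehat\alpha(S)=\sum_{F\supseteq S}\alpha_F$. So $\widehat\alpha$ is the combination of the rows of $W^{\cF}_{\le n}$ with coefficients $\alpha_F$.

\begin{lemma}\label{standard}
Let $\prec$ be $\prec_+$ or $\prec_-$, and let $\Delta$ be the family of standard sets for $\cF$. Then $|\Delta|=|\cF|$, and $\Delta$ is closed under taking subsets. For every $S\in\Delta$ there is an $\alpha\in K^{\cF}$ with $\widehat\alpha(S)=1$ and $\widehat\alpha(T)=0$ for all $T\prec S$.
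\end{lemma}

\begin{proof}
The columns $\langle F\rangle$, $F\in\cF$, form a unitriangular matrix when ordered by size. Hence $W^{\cF}_{\le n}$ has rank $|\cF|$. The standard columns form a basis of its column space, so $|\Delta|=|\cF|$.

Let $S\notin\Delta$ and $i\notin S$. Write $\langle S\rangle$ as a combination of columns $\langle T\rangle$ with $T\prec S$, and multiply pointwise by $\langle\{i\}\rangle$. Since $T\cup\{i\}\prec S\cup\{i\}$ for all these $T$, we get $S\cup\{i\}\notin\Delta$. The last assertion says that a vector outside a subspace is separated from it by a linear functional.
\end{proof}

The following lemma adapts the leading term argument that Plaza and Xiang \cite{PX} use for subspaces.

\begin{lemma}\label{opposite}
Under the assumptions of Theorem \ref{main2}, every set in $\Delta_+(\cA)\cap\Delta_-(\cB)$ has size less than $s$.
\end{lemma}

\begin{proof}
Choose an integer representative $l$ for each element of $L$, and let $f(t)=\prod_l(t-l)$. Then $f(t)=\sum_{j=0}^sc_j\binom tj$, where the $c_j$ are integers and $c_s=s!$. If $K=\mathbb{F}_p$ then $s<p$, so in both cases $c_s\ne0$ in $K$. For all $\alpha\in K^{\cA}$ and $\beta\in K^{\cB}$ we have
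\begin{equation}\label{orth}
0=\sum_{A\in\cA}\sum_{B\in\cB}\alpha_A\beta_Bf(|A\cap B|)=\sum_{|T|\le s}c_{|T|}\,\widehat\alpha(T)\widehat\beta(T).
\end{equation}

Suppose that the lemma fails. Both families of standard sets are closed under taking subsets, so they share a set $S$ of size exactly $s$. Use Lemma \ref{standard} to choose $\alpha$ for $S$ and $\prec_+$, and $\beta$ for $S$ and $\prec_-$. Every $T\ne S$ with $|T|\le s$ precedes $S$ in at least one of the two orders, so $\widehat\alpha(T)\widehat\beta(T)=0$. The right hand side of (\ref{orth}) is therefore $c_s\ne0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

We need Kleitman's inequality \cite{Kleitman}: if $\Delta$ and $\Delta'$ are families of subsets of $[n]$ that are closed under taking subsets, then
\begin{equation}\label{kleitman}
|\Delta||\Delta'|\le2^n|\Delta\cap\Delta'| .
\end{equation}
We also need a remark on equality. Fix $i\in[n]$, and let $d_0$ and $d_1$ be the numbers of members of $\Delta$ that avoid $i$ and that contain $i$. Then $d_0\ge d_1$, and we say that $\Delta$ {\it depends on $i$} if $d_0>d_1$. Define $d_0'$ and $d_1'$ in the same way for $\Delta'$. Applying (\ref{kleitman}) in the two halves of the cube gives
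\[
2^n|\Delta\cap\Delta'|\ge2(d_0d_0'+d_1d_1')=|\Delta||\Delta'|+(d_0-d_1)(d_0'-d_1').
\]
So if equality holds in (\ref{kleitman}), then there is no $i$ on which both families depend.

\begin{proof}[\bf Proof of Theorem \ref{main2}]
We may assume that both families are nonempty. Let $\Delta=\Delta_+(\cA)$ and $\Delta'=\Delta_-(\cB)$. By Lemma \ref{standard}, (\ref{kleitman}) and Lemma \ref{opposite},
\[
|\cA||\cB|=|\Delta||\Delta'|\le2^n|\Delta\cap\Delta'|\le2^n\sum_{i=0}^{s-1}\binom ni .
\]
The pair described in the theorem attains this bound.

Now let $2\le s\le n$, and assume that equality holds. Then $\Delta\cap\Delta'$ consists of all sets of size less than $s$. Hence every $s$-set $S$ is missing from one of $\Delta$ and $\Delta'$, although all its proper subsets belong to both. A family from which $S$ is missing therefore depends on every element of $S$. By the remark above, two intersecting $s$-sets must be missing from the same family.

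Since $s\ge2$, any two $s$-sets are joined by a sequence of $s$-sets in which consecutive terms intersect. So all $s$-sets are missing from one family, say $\Delta'$. Then $\Delta'$ depends on every $i$, and $\Delta$ depends on none. Thus $\Delta=2^{[n]}$, and hence $\cA=2^{[n]}$. For each $B\in\cB$, the set $L$ now contains $0,1,\ldots,|B|$, which forces $|B|<s$. Comparing sizes, we see that $\cB$ consists of all sets of size less than $s$, and that $L=\{0,1,\ldots,s-1\}$.
\end{proof}

\section{Concluding Remarks}

Theorem \ref{main1} and Corollary \ref{small} determine $P_\ell(n)$ for all $n\ge\ell\ge1$, and Theorem \ref{main2} determines the maximum of $P_L(n)$ over all sets $L$ of a given size. Unlike Theorem \ref{main2}, Theorem \ref{main1} does not hold modulo a prime. Indeed, if $\cB=\{[n]\}$ and $\cA$ consists of all sets whose size has the same parity as $\ell$, then $|\cA||\cB|=2^{n-1}$.

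We have not determined $P_L(n)$ for an individual set $L$ with two or more elements, apart from the initial intervals treated by Sgall. Let $L=\{\ell,\ell+1,\ldots,\ell+s-1\}$ with $\ell\ge1$. Take for $\cA$ all sets that meet $[2\ell-1]$ in exactly $\ell$ points, and for $\cB$ all sets that contain $[2\ell-1]$ and at most $s-1$ further points. This gives
\[
P_L(n)\ge\binom{2\ell}{\ell}2^{n-2\ell}\sum_{i=0}^{s-1}\binom{n-2\ell+1}{i}\qquad(n\ge 2\ell-1).
\]
The example suggests a common generalization of our two bounds. Is it true that
\[
P_L(n)\le\binom{2\ell}{\ell}2^{n-2\ell}\sum_{i=0}^{s-1}\binom ni
\]
for every set $L$ of $s$ nonnegative integers whose smallest element is $\ell$?

\end{document}
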